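\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Px}{\mathbb P_{\xi}}
\newcommand{\Ex}{\mathbb E_{\xi}}
\newcommand{\N}{\mathbb N}
\newcommand{\Fb}{\bar F}
\newcommand{\Kor}{\mathcal K^{\tt or}}
\newcommand{\Ker}{\mathcal K^{\tt er}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}

\title{Tightness and limit laws of the hopcount on random networks\\
with infinite mean degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first passage percolation with general continuous edge weights on the
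configuration model (CM) with degree exponent $\tau\in(1,2)$. Bhamidi, van der
Hofstad and Hooghiemstra proved that the hopcount converges for exponential
weights. They conjectured that it stays tight when the weight density vanishes or
diverges at zero. We prove this for the original CM and disprove it for the erased
CM, where, for Pareto-type degrees, we give a necessary and sufficient condition on
the weights for tightness. In both models we find the limit for weights of every
index of regular variation in $[0,\infty]$.

We also replace their pure power-law assumption for the erased CM by a condition
of the optimal order. For exponential weights and degree tail
$x^{1-\tau}(\log x)^\beta$, their theorem holds when $\beta<2$ and fails when
$\beta>2$. Finally, we compute the limiting hopcount distribution of the original
CM, which they left open.
\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 60K35.

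\section{Introduction}

In first passage percolation (FPP), the edges of a graph carry independent random
weights, and two vertices communicate along the path of least total weight. The
number of edges of this path is the \emph{hopcount}. A basic question for random
networks is how much the hopcount depends on the law of the weights. On the
configuration model (CM) with light enough degree tails, it is logarithmic in the
number of vertices for every continuous law \cite{BHH17}.

This paper concerns degrees with infinite mean, that is, degree exponent
$\tau\in(1,2)$. A few hubs then hold almost all half-edges. For exponential weights,
Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} showed that the hopcount
converges in distribution, both in the \emph{original} CM, which keeps multiple
edges, and in the \emph{erased} CM, which merges them. Their work leaves three
questions.
\begin{enumerate}
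\item Is the hopcount tight for other weights, as conjectured in
\cite[Section 4]{BHH}, and what is its limit?
\item The erased CM is treated only for degree tails asymptotic to $cx^{1-\tau}$.
Can a slowly varying factor be allowed?
\item What is the limit law in the original CM? Only its mass at $2$ is computed in
\cite{BHH}.
\end{enumerate}
We answer the first question with an exact criterion, the second up to a borderline
order of growth, and the third with explicit integrals. The two models behave quite
differently. In the original CM the hopcount is always tight. In the erased CM,
tightness can be destroyed by the weights alone or by the slowly varying factor
alone.

Section \ref{sec-not} defines the models, Section \ref{sec-res} states the results,
and Section \ref{sec-disc} relates them to earlier work. Sections \ref{sec-or} and
\ref{sec-er} contain the proofs, and Section \ref{sec-conc} lists what remains open.

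\section{Notation and definitions}\label{sec-not}

We write $[K]=\{1,\dots,K\}$, and {\bf whp} for ``with probability tending to one''.
Paths are self-avoiding. A sequence $X_n$ is tight if
$\lim_m\limsup_n\prob(X_n>m)=0$.

\paragraph{Degrees and graphs.}
Let $\alpha=\tau-1\in(0,1)$. The $n$ degrees are i.i.d.\ copies of a positive integer
variable $D$ with distribution function $F$, where
\begin{equation}\label{F}
\Fb(x)=1-F(x)=x^{-\alpha}\ell(x),\qquad \ell\text{ slowly varying}.
\end{equation}
If their sum is odd, a uniformly chosen degree is raised by one. Pairing the $L_n$
half-edges uniformly gives the original CM. Deleting loops and merging parallel
edges gives the erased CM. We put $u_n=\sup\{u:\Fb(u)\ge1/n\}$, so that
$n\Fb(u_n)\to1$.

\paragraph{Edge weights.}
Throughout, $G$ is a continuous distribution function with $G(0)=0<G(x)$ for $x>0$,
and $Q(u)=\inf\{x:G(x)\ge u\}$. In either graph, edge $e$ has weight $Q(U_e)$, where
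the $U_e$ are i.i.d.\ uniform on $(0,1)$. The path of least weight between $i$ and
$j$ is a.s.\ unique. We call it \emph{optimal}, and denote its weight and hopcount by
$W_n(i,j)$ and $H_n(i,j)$. For independent uniform vertices $A_1,A_2$ we write
$W_n=W_n(A_1,A_2)$ and $H_n=H_n(A_1,A_2)$. The least weight of an edge at $A_r$ is
$V_r^{(n)}$, and
\[
\widetilde W_n=W_n-V_1^{(n)}-V_2^{(n)}.
\]

We say that $G$ has \emph{index} $\theta\in[0,\infty]$ if $Q(tu)/Q(u)\to t^{1/\theta}$
as $u\downarrow0$, for all $t>1$. For $\theta<\infty$ this means that $G$ is regularly
varying at zero with index $\theta$. A density that is asymptotic to
$Cx^{\theta-1}$ at zero gives index $\theta$.

\paragraph{Labels.}
Suppose that edges carry distinct positive \emph{labels} $\lambda_e$. For
$0<\theta<\infty$, the \emph{cost} of a path is $\sum_e\lambda_e^{1/\theta}$, and a
path is \emph{$\theta$-optimal} if it has least cost. A $0$-optimal path minimizes
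the largest label, then the second largest, and so on. An $\infty$-optimal path has
fewest edges. The definition of the index immediately gives the following.
\begin{quote}
(O) Let $G$ have index $\theta$ and let $b_n\to\infty$. Consider a fixed finite family
of paths with common endpoints, whose labels converge in distribution to a vector
with a density. Then {\bf whp} the path minimizing $\sum_eQ(\lambda_e/b_n)$ is
$\theta$-optimal. If $0<\theta<\infty$, its weight divided by $Q(1/b_n)$ converges
to the least cost.
\end{quote}

\subsection{Poisson--Dirichlet distribution}

Let $\Gamma_1<\Gamma_2<\cdots$ be a rate one Poisson process, and put
\[
\xi_i=\Gamma_i^{-1/\alpha},\qquad \eta=\sum_i\xi_i,\qquad P_i=\xi_i/\eta .
\]
Then $P=(P_i)$ has the Poisson--Dirichlet law \cite{PY}. The variable $\eta$ is
positive stable, so it has a positive density on $(0,\infty)$.

We number the vertices by decreasing degree, and realize the degrees for all $n$ at
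once as $d_i=\inf\{x:\Fb(x)\le\Gamma_i/\Gamma_{n+1}\}$. Up to the parity correction,
\begin{equation}\label{count}
M_n(x):=\#\{v:d_v>x\}=\#\{i\le n:\Gamma_i<\Gamma_{n+1}\Fb(x)\}.
\end{equation}
We use Potter's bounds \cite[Theorem 1.5.6]{BGT}: for each $\eps>0$,
\[
C^{-1}(y/x)^{\alpha-\eps}\le \Fb(x)/\Fb(y)\le C(y/x)^{\alpha+\eps},\qquad 1\le x\le y .
\]
Since $\Gamma_i/i\to1$, almost surely the empirical degree distribution converges to
$F$, and
\begin{equation}\label{deg}
M_n(x)\le Cn\Fb(x)\quad(x>0),\qquad d_i/u_n\to\xi_i,\qquad L_n/u_n\to\eta .
\end{equation}
For the last limit, note that degrees at most $\eps u_n$ contribute at most
$Cn\int_0^{\eps u_n}\Fb=O(\eps^{1-\alpha}u_n)$ to $L_n$. We write $\Px$ and $\Ex$ for
probability and expectation given $(\xi_i)$. Constants may depend on $(\xi_i)$ and on
the fixed endpoints $i,j$ under consideration, but not on $n$ or on path lengths.

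We also need the limiting neighborhood of a uniform vertex. Sample $D$ cells
independently from $P$. In the erased model, keep only one copy of each sampled cell.
Give the resulting cells independent weights of law $G$, and record the least weight
and its cell. In each model, $(V_1,I)$ and $(V_2,J)$ denote two copies of this pair.
Given $(\xi_i)$, they are independent of each other and of the infinite graphs
defined below.

\section{Results}\label{sec-res}

\subsection{Shortest-weight paths in the original CM}

Given $(\xi_i)$, let $\Kor$ be the multigraph on $\N$ in which the labels of the edges
between $i$ and $j$ form a Poisson process of rate $\eta P_iP_j$ on $(0,\infty)$,
independently over pairs. Let $H^{\tt or}_{ij}$ be the number of edges of a
$\theta$-optimal path. For $0<\theta<\infty$, let $W^{\tt or}_{ij}$ be its cost.

A point of a planar set is \emph{minimal} if no other point of the set is smaller in
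both coordinates. Let $\mathcal N$ be the number of minimal points of a Poisson
process on $(0,\infty)^2$ with intensity
\begin{equation}\label{nu}
\nu(ds\,dt)=\alpha(1-\alpha)(s+t)^{\alpha-2}\,ds\,dt .
\end{equation}

\begin{Theorem}[Original CM]\label{thm-or}
Assume \eqref{F}.

\noindent(a) For every $G$, the hopcount $H_n$ is tight.

\noindent(b) If $G$ has index $\theta\in[0,\infty]$, then
$H_n\convd2+H^{\tt or}_{IJ}$. If $0<\theta<\infty$, then jointly with this,
\[
\big(V_1^{(n)},V_2^{(n)},\widetilde W_n/Q(1/u_n)\big)\convd(V_1,V_2,W^{\tt or}_{IJ}).
\]
(c) If $\theta=1$, then $H_n\convd1+\mathcal N$. For $k\ge1$, the limit $\pi_{k+1}$ of
$\prob(H_n=k+1)$ is
\begin{equation}\label{pik}
\pi_{k+1}=\int_{\substack{0<s_1<\dots<s_k\\ t_1>\dots>t_k>0}}
\exp\Big\{-\sum_{r=1}^k(s_r+t_r)^\alpha+\sum_{r=1}^{k-1}(s_{r+1}+t_r)^\alpha\Big\}
\prod_{r=1}^k\nu(ds_r\,dt_r).
\end{equation}
In particular, $\pi_2=1-\alpha$,
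\begin{align}
\pi_3&=\alpha(1-\alpha)^2\iint_{x,y<1<x+y}
\frac{(x+y-1)(xy)^{\alpha-2}}{(x^\alpha+y^\alpha-1)^2}\,dx\,dy,\label{pi3}\\
\sum_kk\pi_k&=1+(1-\alpha)\int_0^1\frac{dv}{v^\alpha+(1-v)^\alpha-1}.\label{mean}
\end{align}
\end{Theorem}

For $\tau=3/2$, the substitution $v=\sin^2\phi$ shows that the mean \eqref{mean}
equals $2+\pi/4$.

\subsection{Shortest-weight paths in the erased CM}

Here edge $e$ has label $\lambda_e=\sqrt n\,U_e$, and we put $\sigma_n=Q(n^{-1/2})$.
A path is \emph{$\lambda$-open} if all its labels are at most $\lambda$. As in
\cite{BHH}, let
\[
f(s,t)=1-\expec[(1-s)^D]-\expec[(1-t)^D]+\expec[(1-s-t)^D].
\]
Thus $f(P_i,P_j)$ is the probability that $D$ samples from $P$ include both $i$ and
$j$.

Given $(\xi_i)$, define $\Ker$ as follows. Independently for each pair $i<j$ in $\N$,
take a Poisson process on $(0,\infty)^2$ with constant intensity $f(P_i,P_j)$. For each
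of its points $(s,t)$, join $i$ to $j$ by a \emph{bridge}: a two-edge path through a
new vertex, with labels $s$ and $t$. Let $H^{\tt er}_{ij}$ be the number of bridges on
a $\theta$-optimal path, with $H^{\tt er}_{ij}=\infty$ if no such path exists. For
$0<\theta<\infty$, let $W^{\tt er}_{ij}$ be the infimum of the costs. For $\theta=1$ the
cheapest bridge between $i$ and $j$ has tail $\exp(-f(P_i,P_j)x^2/2)$, and we recover
the limit graph of \cite{BHH}.

Our first theorem allows any slowly varying factor $\ell$. For $2\le x\le y$, put
$s=Q(\sqrt{\Fb(xy)})$ and
\begin{equation}\label{R}
\Delta(x,y)=\sqrt{\frac{\ell(x)\ell(y)}{\ell(xy)}}\;\frac{G(s/\log x)}{G(s)},\qquad
R=\limsup_{x\to\infty}\,\sup_{y\ge x}\Delta(x,y).
\end{equation}

\begin{Theorem}[Erased CM: regularly varying degrees]\label{thm-deg}
Assume \eqref{F}, and let $G$ have index $\theta\in(0,\infty)$.

\noindent(a) If $R=0$, then a.s.\ any two vertices of $\N$ are joined in $\Ker$ by a
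unique $\theta$-optimal path, and
\[
\big(V_1^{(n)},V_2^{(n)},\widetilde W_n/\sigma_n,H_n\big)\convd
\big(V_1,V_2,W^{\tt er}_{IJ},2+2H^{\tt er}_{IJ}\big).
\]
(b) If $R=\infty$, then $H_n$ is not tight. Along a subsequence,
$\widetilde W_n/\sigma_n\to0$ in probability and $\prob(H_n>m)\to\prob(I\ne J)>0$ for
every $m\ge2$.
\end{Theorem}

If $\ell$ is bounded away from $0$ and $\infty$, then $R=0$ for every
$\theta\in(0,\infty)$. If $G(x)\sim Cx^\theta$ and $\ell(x)\sim c(\log x)^\beta$, then
$\Delta(x,y)$ is of order $(\log x)^{\beta/2-\theta}$. So (a) applies when
$\beta<2\theta$, and (b) applies when $\beta>2\theta$.

Our second theorem allows any $G$, under the degree assumption of \cite{BHH}:
\begin{equation}\label{pure}
\Fb(x)\sim cx^{-\alpha},\qquad 0<c<\infty .
\end{equation}
With $|\cdot|$ denoting Lebesgue measure, consider the condition
\begin{equation}\label{T}
\lim_{\delta\downarrow0}\,\lim_{M\to\infty}\,\limsup_{u\downarrow0}\,
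\big|\{t\in[1,2]:Q((1+\delta)tu)>MQ(tu)\}\big|=0. \tag{T}
\end{equation}
Finally, define the random critical value
\begin{equation}\label{lc}
\lambda_c=\frac{\eta^{\alpha/2}}{2\sqrt c\,\Gamma(1-\alpha/2)} .
\end{equation}

\begin{Theorem}[Erased CM: arbitrary weights]\label{thm-wt}
Assume \eqref{pure}.

\noindent(a) If \eqref{T} holds, then $H_n$ is tight.

\noindent(b) If $x^\alpha\Fb(x)=c+O(x^{-\eps})$ for some $\eps>0$, then $H_n$ is tight
if and only if \eqref{T} holds.

\noindent(c) If $G$ has index $\infty$, then $H_n\convd2+2\cdot\1_{\{I\ne J\}}$. If $G$
has index $0$, then $H_n\convd2+2H^{\tt er}_{IJ}$ in $\N\cup\{\infty\}$. In the latter
case, $H^{\tt er}_{ij}<\infty$ exactly when $\Ker$ contains a $\lambda_c$-open path
from $i$ to $j$.
\end{Theorem}

Hence \eqref{T} characterizes the weight laws for which the hopcount is tight under
every degree law satisfying \eqref{pure}. The condition holds whenever
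$\limsup_{u\downarrow0}Q(2u)/Q(u)<\infty$, and so for every index in $(0,\infty]$. It
can fail in both cases of the conjecture in \cite{BHH}, for a density $g$ with
$g(0+)=\infty$ and for one with $g(0+)=0$.
\begin{itemize}
\item The law $G(x)=1/\log(\e/x)$ on $(0,1]$ has $g(0+)=\infty$ and index $0$, so
\eqref{T} fails.
\item Let $x_r=2^{-2^r}$, and let $g(x)=Cx_{r+1}^2/x$ on $(x_{r+1},x_r]$ for $r\ge0$.
Then $g(0+)=0$. The masses $m_r$ of these intervals satisfy $m_{r+1}/m_r\to0$. For
$u=m_r/5$, $t\in[1,2]$ and $\delta\le1$, we get
$Q((1+\delta)tu)/Q(tu)=(x_r/x_{r+1})^{\delta t/5}\to\infty$, so \eqref{T} fails.
\end{itemize}

Here is the intuition for the two theorems. Vertices of degree about $x$ and vertices
of degree about $y=u_n/x$ span a dense bipartite graph. It can be crossed in about
$\log x$ steps along its lightest edges, and $\Delta(x,y)$ measures how this route
compares with a single bridge. This explains Theorem \ref{thm-deg}.

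Under \eqref{pure}, the $\lambda$-open edges undergo a percolation transition at
$\lambda_c$. Very long paths can thus use labels only slightly above $\lambda_c$, while
short paths may need larger ones. A long path wins if $Q$ increases by an unbounded
factor just above $\lambda_c/\sqrt n$. Since $\lambda_c$ has a density, what matters is
the measure of the set where $Q$ does so, which is the quantity in \eqref{T}.

\section{Discussion and related literature}\label{sec-disc}

\paragraph{FPP with infinite mean degrees.}
The closest work is \cite{BHH}. Its Theorems 3.1 and 3.2 give the limits above for
exponential weights, assuming \eqref{pure} in the erased CM. Its Theorem 8.1 states
an extension to $0<g(0)<\infty$. We take from that paper the reduction to hubs, the
role of two-edge paths, the Poisson approximation for them, and the use of path
counting. Graph distances were determined in \cite{EHHZ}. Competition between two
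infections with general passage times is studied in \cite{DHS}. We know of no
earlier result on the hopcount in this regime for $\theta\ne1$, or for the erased CM
without \eqref{pure}.

\paragraph{FPP with finite mean degrees.}
For $\tau>2$, see \cite{BHH10} for exponential weights and \cite{BHH17} for
universality. The failure of universality for $\tau\in(2,3)$ is studied in
\cite{BHK,AK}. Very heavy disorder on the complete graph, where optimal paths
are related to minimax paths, is treated in \cite{EGHN}.

\paragraph{Percolation among hubs.}
The $\lambda$-open part of $\Ker$ is a perturbation of the graphs with homogeneous
kernels studied by Shepp \cite{Sh} and by Durrett and Kesten \cite{DK}. The test
function $x^{-1/2}$ comes from that theory. Bhamidi, Dhara and van der Hofstad
\cite{BDH} found such graphs, with two-step connections and a finite critical value,
in percolation on rank-one graphs with $\tau\in(2,3)$. Eigenvalues of order
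$\sqrt n$ in an infinite mean model with independent edges are analyzed in
\cite{CHG}. These papers motivate Proposition \ref{prop-crit}, which we prove
directly for the present model.

\paragraph{Recursive trees and records.}
Theorem \ref{thm-or}(c) combines two known facts, both reproved below. Depths in
weighted recursive trees are sums of independent Bernoulli variables (see
\cite{Sen}), and record indicators of independent exponential variables are
independent (see \cite{Nev}).

\section{Proofs in the original CM: Theorem \ref{thm-or}}\label{sec-or}

We begin with a reduction that is valid in both models. Let $I_n$ and $J_n$ be the
other endpoints of the lightest edges at $A_1$ and $A_2$.

\begin{Lemma}[Reduction to hubs]\label{lem-red}
In either model, the following hold under $\Px$.

\noindent(a) For fixed $i\ne j$, the number of common neighbors of $i$ and $j$, divided
by $n$, converges in probability to $f(P_i,P_j)>0$.

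\noindent(b) The conditional law of $(V_1^{(n)},I_n,V_2^{(n)},J_n)$ given the weighted
graph converges weakly, in probability, to the law of $(V_1,I,V_2,J)$.

\noindent(c) {\bf Whp}, $\widetilde W_n=W_n(I_n,J_n)$ and $H_n=2+H_n(I_n,J_n)$.
\end{Lemma}

\begin{proof}
The degrees of $A_1,A_2$ converge to independent copies of $D$. By \eqref{deg}, the
vertices to which their half-edges attach converge to independent samples from $P$.
In particular, $A_1$ and $A_2$ are {\bf whp} distinct and non-adjacent. So their lists
of neighbors and incident weights converge jointly to two independent copies of the
list in Section \ref{sec-not}. By the second moment method, the empirical distribution
of these lists over all vertices converges in probability. This gives (a). It also
gives (b), because $A_1,A_2$ are independent of the weighted graph.

By (a), $W_n(i,j)\to0$ in probability for fixed $i,j$, and hence
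$W_n(I_n,J_n)\to0$. The gap between the lightest edge at $A_r$ and any other edge at
$A_r$ is bounded away from zero in probability. So {\bf whp} the optimal path begins
and ends with the lightest edges. Its middle part is itself optimal, which gives (c).
\end{proof}

It therefore suffices to study fixed $i\ne j$ under $\Px$. Limit theorems then pass to
$\prob$ by dominated convergence.

\begin{proof}[Proof of Theorem \ref{thm-or}(a,b)]
Give edge $e$ the label $u_nU_e$, and list the edges by increasing label. Since there
are $L_n/2$ edges, the labels converge to a Poisson process of rate $\eta/2$.
Independently of the labels, the endpoints of successive edges converge to independent
pairs of samples from $P$. Apart from loops, the limit is $\Kor$.

Let $T_n$ be the position in the list of the first edge joining $i$ to $j$. It
converges to a geometric variable with parameter $2P_iP_j$. Every later edge is
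heavier than this edge, so the optimal path uses only the first $T_n$ edges. Thus
$H_n(i,j)\le T_n$, which proves (a). The same finite reduction applies in $\Kor$, and
(O) proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-or}(c)]
Condition on $(\xi_i)$. Here $I,J$ are independent samples from $P$, and the cheapest
edge between $i$ and $j$ is exponential with rate $\eta P_iP_j$. Grow the
shortest-path tree from $B_1=I$. Let $B_1,B_2,\dots$ be its vertices in order of
discovery, and put $p_k=P_{B_k}$ and $S_k=p_1+\dots+p_k$.

By lack of memory, after $k$ discoveries the next tree edge joins $B_a$ to a new
vertex $b$ with probability $(p_a/S_k)\cdot P_b/(1-S_k)$. So $(B_k)$ is a size-biased
ordering of $\N$. Given this ordering, the vertices $B_{k+1}$ independently choose
their parents, with probabilities $p_a/S_k$ for $a\le k$.

Let $h_a$ be the depth of $B_a$, and let $Z_k=S_k^{-1}\sum_{a\le k}p_az^{h_a}$ for
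$z\in[0,1]$. Given the ordering and the first $k-1$ vertices of the tree, $Z_k$ has
mean $Z_{k-1}(S_{k-1}+zp_k)/S_k$. Letting $k\to\infty$ gives
\begin{equation}\label{gf}
\Ex\big[z^{1+H^{\tt or}_{IJ}}\big]=\Ex\prod_{k\ge1}\Big(1+(z-1)\frac{p_k}{S_k}\Big).
\end{equation}

Now let $T_i,T_i'$ be independent exponential variables of rate $\xi_i$. Ordering $\N$
by $(T_i)$ gives a size-biased ordering, which we again call $(B_k)$. The point
$(T_{B_k},T'_{B_k})$ is minimal exactly when $T'_{B_k}=\min_{a\le k}T'_{B_a}$. Given
$(B_k)$, these events have probabilities $p_k/S_k$. They are independent, because the
minimum of independent exponential variables is independent of their ranking. So
\eqref{gf} is also the generating function of the number of minimal points of
$\{(T_i,T_i')\}$.

We now average over $(\xi_i)$, which is a Poisson process with intensity
$\alpha x^{-\alpha-1}dx$. By the marking theorem, $\{(T_i,T_i')\}$ is Poisson with
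intensity
\[
\int_0^\infty x^2\e^{-x(s+t)}\alpha x^{-\alpha-1}\,dx
=\alpha\Gamma(2-\alpha)(s+t)^{\alpha-2}.
\]
A dilation turns this into $\nu$ and preserves minimality. Hence $1+H^{\tt or}_{IJ}$
has the law of $\mathcal N$.

Direct integration gives
$\nu((0,s)\times(0,t))=s^\alpha+t^\alpha-(s+t)^\alpha$ and
$\nu((0,s)\times(0,\infty))=s^\alpha$. Points $(s_r,t_r)$ of the process, ordered as
in \eqref{pik}, are all its minimal points exactly when no point lies outside
$\bigcup_r[s_r,\infty)\times[t_r,\infty)$. Cutting that region into vertical strips
shows that its measure is
$\sum_{r\le k}(s_r+t_r)^\alpha-\sum_{r<k}(s_{r+1}+t_r)^\alpha$. The Mecke formula
yields \eqref{pik}. It also yields
\[
\expec\mathcal N=\int\exp\{-s^\alpha-t^\alpha+(s+t)^\alpha\}\,\nu(ds\,dt),
\]
and substituting $(s,t)=(\rho v,\rho(1-v))$ gives \eqref{mean}. The same substitution
gives $\pi_2$. For $k=2$, put $s_2+t_1=\rho$, $s_1+t_1=\rho x$ and $s_2+t_2=\rho y$.
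The remaining variable $s_1$ ranges over an interval of length $\rho(x+y-1)$. Since
$\int_0^\infty\rho^{2\alpha-1}\e^{-b\rho^\alpha}d\rho=1/(\alpha b^2)$, we obtain
\eqref{pi3}.
\end{proof}

\section{Proofs in the erased CM: Theorems \ref{thm-deg} and \ref{thm-wt}}\label{sec-er}

\subsection{Overview of the proofs}

We state four propositions and deduce the theorems from them. Fix $i\ne j$. Unless
stated otherwise, paths run from $i$ to $j$, and statements hold under $\Px$ for
almost every $(\xi_k)$.

\begin{Proposition}[Short open paths]\label{prop-short}
Assume \eqref{F}, and fix $m$ and $\Lambda$. The family of $\Lambda$-open paths with at
most $m$ edges, with their labels, converges in distribution to the corresponding
family in $\Ker$. The latter is a.s.\ finite.
\end{Proposition}

\begin{Proposition}[Long paths are heavy]\label{prop-long}
In the setting of Theorem \ref{thm-deg}(a), for every $t>0$,
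\[
\lim_{M\to\infty}\limsup_{n\to\infty}
\Px(\text{some path has at least $M$ edges and weight at most }t\sigma_n)=0 .
\]
\end{Proposition}

\begin{Proposition}[Shortcuts]\label{prop-cut}
In the setting of Theorem \ref{thm-deg}(b), $W_n(i,j)/\sigma_n\to0$ in probability
along a deterministic subsequence that does not depend on $i,j$.
\end{Proposition}

\begin{Proposition}[The critical value]\label{prop-crit}
Assume \eqref{pure}, and let $Z_n(m)$ be the number of paths with $m$ edges.

\noindent(a) For $\lambda<\lambda_c$, there is a $C$ such that
$\Ex Z_n(m)\le C(\sqrt n/\lambda)^m$ for all $m$ and all large $n$.

\noindent(b) For $\lambda>\lambda_c$, the graph $\Ker$ a.s.\ contains a $\lambda$-open
path.

\noindent(c) If $x^\alpha\Fb(x)=c+O(x^{-\eps})$, then with positive probability $\Ker$
contains no $\lambda_c$-open path from $1$ to $2$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm-deg}]
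(a) For large $n$, a path of weight at most $t\sigma_n$ is $2t^\theta$-open. Also,
$Q(\lambda/\sqrt n)/\sigma_n\to\lambda^{1/\theta}$ uniformly for bounded $\lambda$. By
Propositions \ref{prop-short} and \ref{prop-long}, the probability that $\Ker$ has a
path of cost less than $t$ with between $M$ and $M'$ edges tends to zero as
$M\to\infty$, uniformly in $M'$. So a.s.\ only finitely many paths cost less than
$t$. Hence a $\theta$-optimal path exists, and it is unique because the labels have
densities.

Choose $t$ so large that a single bridge costs less than $t/2$ with probability close
to one, and then choose $M$ large. With probability close to one, in both graphs the
best path is $2t^\theta$-open and has at most $M$ edges. Proposition \ref{prop-short}
and (O) give
$(W_n(i,j)/\sigma_n,H_n(i,j))\convd(W^{\tt er}_{ij},2H^{\tt er}_{ij})$. Now apply
Lemma \ref{lem-red}.

(b) By Proposition \ref{prop-short}, the least weight of a path with at most $m$
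edges, divided by $\sigma_n$, is bounded away from zero in probability. So
$H_n(i,j)\to\infty$ along the subsequence of Proposition \ref{prop-cut}. Apply Lemma
\ref{lem-red} again.
\end{proof}

Theorem \ref{thm-wt} needs a further estimate, which holds for every $G$. Put
$\beta=f(P_i,P_j)/2$. Let $\mathcal E_n$ be the event that $i$ and $j$ have at least
$\beta n+2$ common neighbors, which occurs {\bf whp}.

\begin{Lemma}[Comparison with two-edge paths]\label{lem-comp}
For $m\ge3$ and measurable $S\subset(0,\infty)^m$,
\[
\Px(\mathcal E_n,\ \text{the optimal path has $m$ edges and its labels lie in $S$})
\le\frac{\Ex Z_n(m)}{n^{m/2}}\int_S\e^{-\beta\lambda_{(1)}\lambda_{(2)}}\,d\lambda,
\]
where $\lambda_{(1)}\ge\lambda_{(2)}$ are the two largest coordinates of $\lambda$.
\end{Lemma}

\begin{proof}
Condition on the graph, and fix a path with $m$ edges and its labels. On
$\mathcal E_n$, at least $\beta n$ two-edge paths share no edge with it. Each of them,
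independently, has its first label below $\lambda_{(1)}$ and its second below
$\lambda_{(2)}$ with probability $\lambda_{(1)}\lambda_{(2)}/n$. Such a two-edge path is
lighter than the fixed path. So the fixed path is optimal with probability at most
$\e^{-\beta\lambda_{(1)}\lambda_{(2)}}$. Integrate over its labels, whose density is at
most $n^{-m/2}$, and sum over paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wt}]
(a) Fix $\delta\in(0,1)$ and $M\in\N$. Put $\lambda_\pm=(1+\delta)^{\pm1/2}\lambda_c$ and
\[
\mathcal B_n=\{Q(\lambda_+/\sqrt n)\le MQ(\lambda_-/\sqrt n)\}.
\]
This event depends only on $\lambda_c$, which has a density. Covering a large compact
subset of $(0,\infty)$ by dyadic intervals, we get from \eqref{T} that
\begin{equation}\label{Bn}
\lim_{\delta\downarrow0}\lim_{M\to\infty}\limsup_n\prob(\mathcal B_n^c)=0 .
\end{equation}

Now condition on $(\xi_k)$ and consider those $n$ for which $\mathcal B_n$ holds. By
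Propositions \ref{prop-crit}(b) and \ref{prop-short}, for large $m_0$ there is, with
probability close to one, a $\lambda_+$-open path with at most $m_0$ edges. On that
event, at most $k=m_0M$ labels on the optimal path exceed $\lambda_-$.

For $m\ge k+2$, let $S$ be the set of label vectors with this property. Choose the
positions of the two largest labels, and a set of $k$ other positions containing all
remaining labels above $\lambda_-$. Integrating out $\lambda_{(1)}$ and writing
$t=\lambda_{(2)}$, we get
\[
\int_S\e^{-\beta\lambda_{(1)}\lambda_{(2)}}\,d\lambda
\le m^{k+2}\lambda_-^{m-2-k}\int_0^\infty t^k\,\frac{\e^{-\beta t^2}}{\beta t}\,dt
\le C_km^{k+2}\lambda_-^m .
\]
By Lemma \ref{lem-comp}, and Proposition \ref{prop-crit}(a) with
$\lambda\in(\lambda_-,\lambda_c)$, the resulting probabilities are at most
$C_km^{k+2}(\lambda_-/\lambda)^m$, which is summable in $m$. Thus
\[
\lim_{m\to\infty}\limsup_n\1_{\mathcal B_n}\Px(H_n(i,j)>m)=0\quad\text{a.s.}
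\]
The reverse Fatou lemma and \eqref{Bn} show that $H_n(i,j)$ is tight. By Lemma
\ref{lem-red}, so is $H_n$.

(b) Suppose that \eqref{T} fails. Then there are $\gamma>0$, $\delta_r\downarrow0$ and
$v_r\downarrow0$ such that the sets
$\{t\in[1,2]:Q((1+\delta_r)tv_r)>rQ(tv_r)\}$ have measure at least $\gamma$. Along a
subsequence, their closures converge in the Hausdorff metric to a compact set
$\Sigma$. Every neighborhood of $\Sigma$ eventually contains them, so
$|\Sigma|\ge\gamma$. Along $n=\lceil v_r^{-2}\rceil$,
\begin{equation}\label{jump}
Q(t/\sqrt n)/Q(s/\sqrt n)\to\infty\qquad\text{whenever }0<s<t
\text{ and }(s,t)\cap\Sigma\ne\emptyset .
\end{equation}
All but countably many points of $\Sigma$ are limits from the right of points of
$\Sigma$. So $\lambda_c$ is such a limit with positive probability. Condition on a
sequence $(\xi_k)$ for which it is.

For any $t>\lambda_c$, choose $s\in(\lambda_c,t)$ satisfying \eqref{jump}. For fixed $m'$
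and large $n$, an $s$-open path with at most $m'$ edges is lighter than every path
that is not $t$-open. So $H_n(i,j)>m$ if such an $s$-open path exists and no $t$-open
path has at most $m$ edges. Apply Proposition \ref{prop-short}. Then let
$m'\to\infty$, using Proposition \ref{prop-crit}(b), and let $t\downarrow\lambda_c$.
Along the subsequence we obtain, for every $m$,
\begin{equation}\label{escape}
\liminf_n\Px(H_n(i,j)>m)\ge\Px(\Ker\text{ has no $\lambda_c$-open path from $i$ to $j$}).
\end{equation}
For $(i,j)=(1,2)$, the right side is positive by Proposition \ref{prop-crit}(c). Since
$\Px(I=1,J=2)>0$, Lemma \ref{lem-red} and Fatou's lemma show that $H_n$ is not tight.

(c) Let $\theta=\infty$. By the proof of (a), $H_n(i,j)$ is tight. The direct edge is
{\bf whp} not optimal, since $W_n(i,j)\to0$. For $m\ge3$, the integral in Lemma
\ref{lem-comp} over the whole of $(0,\infty)^m$ equals
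$m(m-1)\beta^{-1}\int_0^\infty t^{m-3}\e^{-\beta t^2}dt$, which is finite. So the
probability that the optimal path has $m$ edges and is not $\Lambda$-open is small for
large $\Lambda$, uniformly in large $n$. For large $\Lambda$ there is also a
$\Lambda$-open two-edge path with probability close to one. Proposition
\ref{prop-short} and (O) give $H_n(i,j)=2$ {\bf whp}.

Let $\theta=0$. Now \eqref{jump} holds for all $s<t$ along the full sequence, and hence
so does \eqref{escape}. If $\Ker$ has no $\lambda_c$-open path, then it has no
$0$-optimal path, because Proposition \ref{prop-crit}(b) improves on any given path.
If it has one, then a.s.\ that path is $s$-open for some $s<\lambda_c$.

Fix $s<t<\lambda_c$. By Proposition \ref{prop-crit}(a), the expected number of $t$-open
paths with more than $m$ edges tends to zero as $m\to\infty$, uniformly in large $n$.
By Proposition \ref{prop-short}, $\Ker$ therefore has finitely many $t$-open paths. If
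one of them is $s$-open, then a $0$-optimal path exists among them. In the finite
graph, an $s$-open path of bounded length is lighter than all paths that are not
$t$-open. Applying (O) and letting $s\uparrow\lambda_c$ gives
$\liminf_n\Px(H_n(i,j)=2k)\ge\Px(H^{\tt er}_{ij}=k)$ for every $k$. These lower bounds
and the one in \eqref{escape} sum to one, which proves the convergence.
\end{proof}

\subsection{Counting paths: Proof of Propositions \ref{prop-short} and \ref{prop-long}}

\begin{Lemma}[Probability of a path]\label{lem-path}
Let $\eps\in(0,1/5)$, and take $K$ such that $\sum_{v>K}d_v\le\eps L_n$ for all large
$n$. For such $n$, the probability that a given path is present is at most the product
of
\[
q(v,w)=(1-4\eps)^{-1}\big(1-\e^{-d_vd_w/L_n}\big)
\]
over those of its edges $vw$ that have both ends outside $[K]$.
\end{Lemma}

\begin{proof}
Such a $K$ exists by \eqref{deg}. Go through these edges in their order along the path.
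At edge $vw$, pair all half-edges of $v$ that are still free. Every earlier pair
involves a vertex preceding $v$, so no edge between $v$ and $w$ has yet been formed.
At most $\eps L_n$ pairs are formed in total. Each new pair therefore hits $w$ with
conditional probability at most $x=d_w/((1-3\eps)L_n)$. Since $d_w\le\eps L_n$,
\[
1-(1-x)^{d_v}\le1-\exp\Big\{-\frac{d_vx}{1-x}\Big\}
\le1-\exp\Big\{-\frac{d_vd_w}{(1-4\eps)L_n}\Big\}\le q(v,w),
\]
where the last step uses concavity.
\end{proof}

Vertices in $[K]$ have degree of order $u_n$. So the lemma bounds the probability of
any path by the product of $C\min(1,d_vd_w/u_n)$ over \emph{all} its edges.

We now group paths by scale. Put
\[
N=\lfloor\log_2u_n\rfloor,\qquad \mu_k=n\Fb(2^k),\qquad
r_h=\max_{0\le z\le h\wedge N}\sqrt{\mu_z\mu_{N-z}} .
\]
Then $\mu_N$ is of order one. By Potter's bounds, for every $\eps>0$,
\begin{equation}\label{rh}
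r_h\le C_\eps\sqrt n\,\e^{\eps h}.
\end{equation}
For a path $v_0,\dots,v_m$, put $k_0=k_m=N$, and
$k_s=\lfloor\log_2d_{v_s}\rfloor\wedge N$ for $0<s<m$. Let $z_s=N-k_s$ for even $s$,
and $z_s=k_s$ for odd $s$. We call $\max_sz_s$ the \emph{depth} of the path. Note that
$z_0=0$, and that paths of odd length have depth $N$.

\begin{Lemma}[Paths of given depth]\label{lem-depth}
There are $\delta,C>0$ such that, for all large $n$ and all $m,h$, the expected number
of paths with $m$ edges and depth $h$ is at most $\e^{-\delta h}(Cr_h)^m$.
\end{Lemma}

\begin{proof}
By \eqref{deg}, there are at most $C\mu_k$ choices for a vertex with $k_s=k$. The
expected number of paths with given $(k_s)$ is thus at most
\[
C^m\prod_{s=0}^{m-1}\sqrt{\mu_{k_s}\mu_{k_{s+1}}}\,\min(1,2^{k_s+k_{s+1}-N}).
\]
Potter's bounds give $\mu_l/\mu_{N-k}\le C2^{-\alpha(k+l-N)/2}$ if $k+l\ge N$, and
$\mu_l/\mu_{N-k}\le C2^{N-k-l}$ otherwise. So, with $2\delta=(\alpha/4)\log2$,
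\[
\sqrt{\mu_k\mu_l}\,\min(1,2^{k+l-N})\le C\sqrt{\mu_k\mu_{N-k}}\;\e^{-2\delta|k+l-N|}.
\]
Along a path of depth $h$ we have $\sqrt{\mu_{k_s}\mu_{N-k_s}}\le r_h$. Moreover,
$|k_s+k_{s+1}-N|=|z_{s+1}-z_s|$, and these increments sum to at least $h$. The
expected number is therefore at most
$\e^{-\delta h}(Cr_h)^m\prod_s\e^{-\delta|z_{s+1}-z_s|}$. Summing over the increments
costs a further factor $C^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-short}]
Fix $K$, and consider the $\Lambda$-open two-edge paths between vertices of $[K]$ whose
midpoint is outside $[K]$. Given the graph, different midpoints contribute
independently. A common neighbor of $a$ and $b$ contributes a path from $a$ to $b$
with probability $\Lambda^2/n$, and its labels are then uniform on $[0,\Lambda]^2$. A
midpoint contributes to two different pairs with probability $O(n^{-3/2})$, since this
needs three open edges. By Lemma \ref{lem-red}(a) and Poisson approximation, these
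two-edge paths converge jointly to the $\Lambda$-open bridges of $\Ker$ between
vertices of $[K]$.

A path with $m'$ edges is $\Lambda$-open with probability $(\Lambda/\sqrt n)^{m'}$. Use
Lemma \ref{lem-depth}, and \eqref{rh} with $\eps=\delta/(2m)$. The expected number of
$\Lambda$-open paths with at most $m$ edges and depth at least $h$ is then at most
$C_{m,\Lambda}\e^{-\delta h/2}$. Taking $h=0$, Fatou's lemma and then $K\to\infty$ show
that the family in $\Ker$ has finite expected size.

Finally, fix $h$ and let $n$ be large. A path of depth less than $h$ has even length.
Its vertices in even positions have degree at least $2^{N-h}$, so they lie in $[K]$
for some $K=K(h)$. Its vertices in odd positions have degree less than $2^h$, so they
lie outside $[K]$. Such a path is thus a concatenation of the two-edge paths considered
above. Letting $h\to\infty$ completes the proof.
\end{proof}

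\begin{proof}[Proof of Proposition \ref{prop-long}]
Potter's bounds for $G$ give $G(y)/G(x)\le C(y/x)^{2\theta}$ for $0<x\le y$, and
$G(y)/G(x)\ge C^{-1}(y/x)^{\theta/2}$ if also $y\le1$. Hence a weight $X$ satisfies
$\expec\e^{-X/a}=\int_0^\infty G(as)\e^{-s}ds\le CG(a)$. By Markov's inequality with
$a=\sigma_n/m$,
\begin{equation}\label{sum}
\prob(X_1+\dots+X_m\le t\sigma_n)\le\big(C\e^tG(\sigma_n/m)\big)^m .
\end{equation}

We claim that
\begin{equation}\label{claim}
\lim_{M\to\infty}\limsup_n\,\sup_{m\ge M}r_mG(\sigma_n/m)=0 .
\end{equation}
By symmetry, only $z\le N/2$ matters in the definition of $r_m$. Fix $k\ge2$. We have
$\mu_N\asymp1$, and $\sigma_n\asymp Q(\sqrt{\Fb(2^N)})$ by regular variation. So for
$k\le z\le m\wedge(N/2)$,
\[
\sqrt{\mu_z\mu_{N-z}}\,G(\sigma_n/m)\le\sqrt{\mu_z\mu_{N-z}}\,G(\sigma_n/z)
\le C\Delta(2^z,2^{N-z}).
\]
Since $R=0$, this is uniformly small when $k$ is large. For $z<k$, the left side is at
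most $C_kG(\sigma_n/m)/G(\sigma_n)\le C_km^{-\theta/2}$. This proves \eqref{claim}.

Given $\eps>0$, take $M$ and $n$ so large that the supremum in \eqref{claim} is below
$\eps$. For $m\ge M$ and any $h$, put $h'=h\vee m$. Then
\[
r_hG(\sigma_n/m)\le C(h'/m)^{2\theta}\,r_{h'}G(\sigma_n/h')\le C\eps\,\e^{\delta h/(2m)} .
\]
By Lemma \ref{lem-depth} and \eqref{sum}, the probability in the proposition is at
most
\[
\sum_{m\ge M}\sum_{h\ge0}\e^{-\delta h/2}(C\e^t\eps)^m .
\]
Here $C$ does not depend on $\eps$, so the sum tends to zero with $\eps$.
\end{proof}

\subsection{Shortcuts: Proof of Proposition \ref{prop-cut}}

Choose a sequence of integer pairs $x\le y$ with $x\to\infty$ and
$\Delta(x,y)\to\infty$. Put $n=\lceil1/\Fb(xy)\rceil$, so that $u_n\sim xy$. Let
$a_0=n\Fb(y)$ and $b_0=n\Fb(x)\ge a_0$. Potter's bounds give $a_0\to\infty$,
$a_0\le Cx$ and $xb_0=o(u_n)$.

Fix $\eps>0$. The assumption $\Delta(x,y)\to\infty$ and regular variation give
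$a_0b_0G(\eps\sigma_n/\log x)^2\to\infty$. Let $\omega\to\infty$ slowly enough, and
put $a=\lfloor a_0/\omega^2\rfloor$ and $p=\sqrt{\omega/(ab_0)}$. Then
\[
a\to\infty,\qquad ap\to0,\qquad ab_0p^2=\omega,\qquad p\le G(\eps\sigma_n/\log x).
\]
By \eqref{count}, there is a set $A$ of $a$ vertices of degree more than $2y$ that
contains $i$ and $j$. Let $B$ be the set of vertices outside $A$ of degree more than
$4x$. Then $|B|\asymp b_0$.

Visit the vertices of $B$ in turn. If the current vertex has at least $2x$ free
half-edges, make $x$ pairings from it. Otherwise, skip it. There are at most
$x|B|=o(L_n)$ pairings, and each chooses a given vertex $v$ as partner with probability
at most $2d_v/L_n$. By a binomial tail bound, for large $n$, vertex $v$ is chosen at
least $d_v/2$ times with probability at most $\e^{-d_v}$. Since $a\le Cy$, {\bf whp}
every vertex of $A$ keeps at least $y$ free half-edges throughout, and at least half of
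$B$ is not skipped.

As long as the first property holds, each pairing hits each given vertex of $A$ with
conditional probability at least $y/L_n$. We can therefore couple the pairings with
independent trials, each selecting any given vertex of $A$ with probability $y/L_n$
and otherwise selecting nothing. In this coupling, {\bf whp} every selected vertex is
the actual partner.

For each vertex $w\in B$ that is not skipped, let $S_w$ consist of the vertices $v$
selected in its $x$ trials for which $U_{vw}\le p$. This yields at least
$\lfloor|B|/2\rfloor$ i.i.d.\ random subsets of $A$, whose law is invariant under
permutations. Since $xy/L_n\to1/\eta$, two given vertices are both selected with
probability at least some $c_1>0$. Using $\1_{\{s=2\}}\ge\binom s2-3\binom s3$, we get
\[
\Px(|S_w|=2)\ge c_1\binom a2p^2-3\binom a3p^3\ge c_2(ap)^2 .
\]
So {\bf whp} we obtain at least $c_3a\omega$ independent uniform pairs in $A$. For any
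fixed $\kappa$, the graph formed by these pairs {\bf whp} contains an
Erd\H os--R\'enyi graph $G(a,\kappa/a)$.

For $\kappa>1$, the distance between two uniform vertices of the giant component of
$G(a,\kappa/a)$ is $(1+o_{\prob}(1))\log a/\log\kappa$ \cite[Theorem 2.4.1]{Dur}. The
giant component contains a fraction of the vertices that tends to one as
$\kappa\to\infty$. By symmetry, {\bf whp} $i$ and $j$ are linked by a chain of at most
$\log a$ pairs. Each pair is a two-edge path of weight at most
$2Q(p)\le2\eps\sigma_n/\log x$. Since $a\le Cx$, we conclude that
$W_n(i,j)\le3\eps\sigma_n$ {\bf whp}. \qed

\subsection{The critical value: Proof of Proposition \ref{prop-crit}}

We use the identity
\begin{equation}\label{mellin}
\int_0^\infty(1-\e^{-sy})\,y^{\alpha/2}\,\alpha y^{-\alpha-1}\,dy
=2\Gamma(1-\alpha/2)\,s^{\alpha/2}.
\end{equation}

\begin{proof}[Proof of (a)]
Fix a small $\eps>0$. By \eqref{count} and \eqref{pure}, there is an $x_0$ such that,
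for all large $K$ and $n$,
\[
\#\{w>K:d_w>x\}\le(1+\eps)cnx^{-\alpha},\qquad x\ge x_0 .
\]
Take $K\ge i\vee j$ so large that Lemma \ref{lem-path} also applies. For $v>K$, let
$g(y)=(1-\e^{-d_vy/L_n})y^{\alpha/2}$, an increasing function. Integration by parts and
\eqref{mellin} give
\[
\sum_{w>K}g(d_w)\le ng(x_0)+2(1+\eps)cn\,\Gamma(1-\alpha/2)(d_v/L_n)^{\alpha/2}.
\]
We have $g(x_0)\le x_0^{1+\alpha/2}d_v/L_n$, and $\max_{v>K}d_v/L_n$ is as small as we
wish for large $K$. After increasing $K$, the first term is therefore at most $\eps$
times the second. Also, $L_n^\alpha\sim\eta^\alpha cn$. By \eqref{lc}, for small enough
$\eps$ there is a $\lambda'\in(\lambda,\lambda_c)$ with
\[
\sum_{w>K}q(v,w)\,d_w^{\alpha/2}\le\frac{\sqrt n}{\lambda'}\,d_v^{\alpha/2},\qquad v>K .
\]
By the Schur test, the symmetric matrix $q$ on $[n]\setminus[K]$ has operator norm at
most $\sqrt n/\lambda'$.

Split a path at its visits to $[K]$. This gives fewer than $K$ segments, and there are
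at most $C_Km^K$ choices for their endpoints and lengths. In the bound of Lemma
\ref{lem-path}, a segment with one edge contributes $1$. A segment with $l\ge2$ edges,
summed over its interior vertices, contributes at most
$\langle\1,q^{l-2}\1\rangle\le n(\sqrt n/\lambda')^{l-2}$. Hence
$\Ex Z_n(m)\le Cm^K(\sqrt n/\lambda')^m$, which implies (a).
\end{proof}

For the remaining parts, let $\psi_\beta(s,t)=s^\beta+t^\beta-(s+t)^\beta$ for
$0<\beta<1$. This function increases in each variable and is comparable to
$(s\wedge t)^\beta$. It satisfies
\begin{equation}\label{psi}
\Gamma(1-\beta)\psi_\beta(s,t)
=\int_0^\infty(1-\e^{-sy})(1-\e^{-ty})\,\beta y^{-\beta-1}\,dy .
\end{equation}
Define
\[
k(x,y)=\lambda_c^2\,c\,\Gamma(1-\alpha)\eta^{-\alpha}\,
\psi_\alpha(x^{-1/\alpha},y^{-1/\alpha}),\qquad
\hat k(\beta)=\int_0^\infty k(1,y)y^{-\beta}\,dy .
\]
The kernel $k$ is symmetric, homogeneous of degree $-1$, decreasing in each variable,
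and comparable to $1/(x\vee y)$. By \eqref{psi} and two applications of
\eqref{mellin}, $\hat k(1/2)=1$. Moreover, $\hat k$ is finite and strictly convex on
$(0,1)$, and $\hat k(\beta)=\hat k(1-\beta)$. So $\hat k(\beta)>1$ for $\beta\ne1/2$.

In $\Ker$, the pairs $v,w\in\N$ are joined by a $\lambda$-open bridge independently,
with probabilities $1-\exp(-\lambda^2f(P_v,P_w))$.

\begin{proof}[Proof of (b)]
By Karamata's theorem, $1-\expec[(1-s)^D]\sim c\Gamma(1-\alpha)s^\alpha$ as
$s\downarrow0$. For fixed $b>1$, it follows that
$\lambda_c^2f(P_v,P_w)\sim k(v,w)$ uniformly for $v,w\in(l,bl]$, as $l\to\infty$. The
$\lambda$-open bridges on this block thus form an inhomogeneous random graph. Its
limiting operator has kernel $(\lambda/\lambda_c)^2k$ on $L^2([1,b],dx)$.

For the test function $x^{-1/2}$, the Rayleigh quotient of $k$ is
\[
\frac1{\log b}\int_1^b\frac{dx}x\int_{1/x}^{b/x}k(1,t)t^{-1/2}\,dt,
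\]
which tends to $\hat k(1/2)=1$ as $b\to\infty$. Fix $b$ such that the operator has norm
greater than one. For a bounded continuous kernel, this condition implies that
{\bf whp} there is a component of linear size \cite[Theorem 3.1]{BJR}.

For $v$ in the block, $f(P_i,P_v)\ge f(P_v,P_v)\ge c_1/l$, and likewise for $j$. So
both $i$ and $j$ are joined to that component with probability bounded away from zero.
These events are independent for disjoint blocks, and hence a.s.\ one of them occurs.
\end{proof}

\begin{proof}[Proof of (c)]
We may assume that $\alpha+\eps<1$, so that
$\Fb(x)\le cx^{-\alpha}+Cx^{-\alpha-\eps}$ for all $x>0$. Put $P_v'=-\log(1-P_v)$. Using
$1-s-t\le(1-s)(1-t)$, integration by parts and \eqref{psi}, we get
\[
f(P_v,P_w)\le\expec\big[(1-\e^{-P_v'D})(1-\e^{-P_w'D})\big]
\le c\Gamma(1-\alpha)\psi_\alpha(P_v',P_w')+C\psi_{\alpha+\eps}(P_v',P_w').
\]
Almost surely $\Gamma_v=v(1+O(v^{-1/3}))$, so
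$P_v'=\eta^{-1}v^{-1/\alpha}(1+O(v^{-1/3}))$. With $\gamma=\min(1/3,\eps/\alpha)$, this
gives
\[
\lambda_c^2f(P_v,P_w)\le T(v,w):=k(v,w)\big(1+Cv^{-\gamma}+Cw^{-\gamma}\big).
\]

By monotonicity, $\sum_{w\ge1}k(v,w)w^{-\beta}=\hat k(\beta)v^{-\beta}+O(1/v)$ for
$0<\beta<1$. Let $\varphi(v)=v^{-1/2}-v^{-(1+\gamma)/2}\ge0$. Then
\[
\sum_{w\ge1}T(v,w)\varphi(w)\le\varphi(v)
-\Big(\hat k\big(\tfrac{1+\gamma}2\big)-1\Big)v^{-(1+\gamma)/2}+O(v^{-1/2-\gamma}).
\]
So there is a $K\ge2$ such that the right side is at most $\varphi(v)-1/v$ for all
$v>K$. Restrict $T$ to $\{v>K\}$, and put $\chi(v)=1/v$. Iterating
$\chi+T\varphi\le\varphi$ gives $\sum_{l\ge0}T^l\chi\le\varphi$.

Consider all sequences of distinct vertices of $\N$ that start and end in $[K]$, have
at least one step, and have no other vertex in $[K]$. For such a sequence $\zeta$, let
$p_\zeta<1$ be the probability that each consecutive pair is joined by a
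$\lambda_c$-open bridge. Since $f(P_a,P_v)\le C\chi(v)$ for $a\le K<v$,
\[
\sum_\zeta p_\zeta\le K^2+C\sum_{l\ge0}\langle\chi,T^l\chi\rangle
\le K^2+C\sum_{v>K}v^{-3/2}<\infty .
\]
By Harris' inequality, none of these sequences is open with probability at least
$\prod_\zeta(1-p_\zeta)>0$. On that event, no two vertices of $[K]$ are joined by a
$\lambda_c$-open path.
\end{proof}

\section{Conclusion}\label{sec-conc}

We close with the cases outside our assumptions and the questions left open.

\smallskip
\noindent(a) {\bf Degenerate cases.} If $\tau=1$, then $d_1/L_n\to1$ in probability.
So {\bf whp} vertex $1$ is the only neighbor of $A_1$ and of $A_2$, and $H_n=2$ for any
weights. If the weights are bounded below by some $a>0$, then $H_n\le W_n/a$. This is
tight, because $A_1$ and $A_2$ are {\bf whp} joined by a path of at most four edges
chosen independently of the weights.

\smallskip
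\noindent(b) {\bf The borderline.} Theorem \ref{thm-deg} does not decide tightness when
$0<R<\infty$. An example is $\ell(x)=(\log x)^2$ with exponential weights. Long and
short paths then appear to have weights of the same order, and we expect the answer to
depend on finer properties of $\ell$.

\smallskip
\noindent(c) {\bf General degrees and general weights together.} In the erased CM, we
have treated general $\ell$ for weights of finite positive index, and general weights
for convergent $\ell$. We do not have a single criterion covering all pairs $(F,G)$.

\end{document}
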